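# Roughness density in the whole ordered phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness density measures the wandering of an interface from an image of the order parameter, without tracing a line. Its link to the roughness was derived for a Gaussian line carrying a rigid profile. For interfaces with overhangs and bubbles, the link has rested on simulations. We prove it for the equilibrium domain wall of the two-dimensional lattice Ginzburg-Landau model at every temperature below the transition. The roughness grows linearly with distance, so that $\zeta=1/2$. The roughness density returns its amplitude, with a form factor set by the bulk magnetisation alone. We also bound the effective temperature from below by an explicit function of the line tension. We assume neither Gaussian statistics nor a finite bulk correlation length.

## I. Introduction

A domain wall in a magnetic or ferroelectric film is never straight, and the way it wanders reveals the forces acting on it [1,2]. The usual description replaces the wall by an elastic line $u(y)$ and measures its roughness $B(r)=\langle[u(y+r)-u(y)]^2\rangle\sim r^{2\zeta}$. A clean line of elasticity $c_{\rm el}$ at temperature $T$ has $B(r)=Tr/c_{\rm el}$ [3].

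Real walls have a width, fold back on themselves and are surrounded by bubbles. Caballero and Giamarchi [4] therefore introduced the roughness density, which is computed directly from the order parameter. They related it to $B(r)$ for a Gaussian line dressed with the zero-temperature profile. Their Ginzburg-Landau simulations went beyond that regime. They suggested that $\zeta=1/2$ survives the overhangs, with $T$ replaced by a larger effective temperature $\hat T$. The reduction of the model to an elastic line [5] is limited to small fluctuations and cannot decide this.

Diffusive wandering at all $T<T_c$ is established for the Ising and Potts models, through exact solutions or through duality and exponential mixing [6,7]. The Ginzburg-Landau model has no exact solution or usable dual, and exponential mixing of its ordered phase is stated as a conjecture in Ref. [8]. Its kink is known to behave as a particle deep in the ordered phase [9]. Field-theoretic calculations of correlations across an interface take such a particle as their starting point [10].

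Here we prove that $\zeta=1/2$, and that the roughness density measures the correct amplitude, throughout the ordered phase. To our knowledge neither was known for this model outside perturbative regimes. We build on the coarse graining of Refs. [11,12] and on reflection positivity [13]. The new step is to cut the wall open. A subdiffusive wall would have to store its position in slow bulk modes of large momentum, and reflection positivity forbids such modes. The resulting constraint between energy and momentum is a lattice relative of a theorem of Borchers and Buchholz [14]. Diagonal mirrors were recently used in a similar spirit to prove rotational invariance [15].

## II. Observable definition

Consider a field $\phi(x,y)$ on the square lattice whose average along each row is $+m$ on the far left and $-m$ on the far right. Following Ref. [4], the interface density is its gradient. We observe it through a window of width $W$ centred on the wall:

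$$
\tilde\rho(q,y)=\sum_xF(x)\,[\phi(x,y)-\phi(x+1,y)],\qquad \chi(q,r)=\langle\tilde\rho(q,r)\tilde\rho(-q,0)\rangle. \tag{1}
$$

Here $F(x)=f(x/W)e^{-iqx}$, and $f$ is real, smooth and compactly supported, with $f(0)=1$.

To have a roughness to compare with, let $S_y$ be the running sum of a row, $S_y(x)-S_y(x-1)=\phi(x,y)$. Let $u(y)$ be the point where $S_y$ is largest. This is the least-squares fit of the row by a sharp step, and it is defined whatever the number of overhangs. We put the origin at $u(0)$. The departure of a row from its step is measured by

$$
\Sigma_y(x)=S_y(x)-S_y(u(y))+m|x-u(y)|,\qquad Y_\epsilon(y)=\sup_x\big\{|\Sigma_y(x)|-\epsilon|x-u(y)|\big\}. \tag{2}
$$

By the *diffusive limit* we mean $q=k/\sqrt r$ and $W=A\sqrt r$, with $r\to\infty$ followed by $A\to\infty$. Suppose that $B(r)\le Cr$, and that $\langle Y_\epsilon(y)^2\rangle$ is bounded in $y$ for every $\epsilon>0$. Then, in this limit,

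$$
\chi(q,r)-4m^2\big\langle e^{-iq[u(r)-u(0)]}\big\rangle\to0. \tag{3}
$$

Indeed, two summations by parts give $\tilde\rho=2mF(u(y))-\sum_x\Delta F(x)\Sigma_y(x)$. The second difference $\Delta F$ is $O(1/r)$ and is supported on $O(\sqrt r)$ sites. For $y=0$ or $r$, the root mean square of the last sum is thus $O(\epsilon)+O(r^{-1/2})$, and $\epsilon$ is arbitrary. Finally, $f(u(r)/W)=1+O(1/A)$ in mean.

The estimate of $B(r)/r$ proposed in Ref. [4] then takes the form

$$
\hat D(k)=-\frac2{k^2}\ln\frac{\chi(q,r)}{4m^2}. \tag{4}
$$

Statements about $\hat D(k)$ refer to all its limit points in the diffusive limit.

## III. Roughness of a Ginzburg-Landau wall below the transition

We take the model of Ref. [4] on a lattice of unit spacing:

$$
\mathcal H=\frac\gamma2\sum_{\langle ij\rangle}(\varphi_i-\varphi_j)^2+\sum_i\Big(-\frac\alpha2\varphi_i^2+\frac\delta4\varphi_i^4\Big).
$$

The weight $e^{-\mathcal H/T}$ describes a ferromagnet with coupling $\beta=\gamma/T$. We write $T<T_c$ when $\beta$ exceeds the critical coupling of its single-site weight.

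Let $\nu$ be the plus phase and $m=\nu(\varphi_0)>0$. This state is invariant under the lattice symmetries and is mixing. Local quadratic forms have finite exponential moments [16]. It is reflection positive in horizontal and vertical mirrors, through sites or bonds, and in diagonal mirrors [13]. Given one row, the half-planes on its two sides are independent [17].

To create a wall between two plaquettes $a$ and $b$, reverse the couplings along a seam joining them [18]. This gives the measure $M_{ab}=\mu\,\nu$, with $\mu=\prod_{ij\in\rm seam}e^{-2\beta\varphi_i\varphi_j}$. Moving the seam across a site amounts to flipping that spin. The total mass $G(b-a)$ therefore does not depend on the path. It defines the line tension $\sigma=T\tau$ through

$$
\tau=-\lim_{n\to\infty}n^{-1}\ln G(0,n).
$$

In the rows between $a$ and $b$, flip the spins to the right of the seam and call the result $\phi$. This field has ferromagnetic couplings everywhere and contains one wall. We place $a$ just below row $-R$ and $b$ just above row $R$, sum over the abscissa of $b$, and recentre at $u(0)$. The average $\langle\cdot\rangle$ is any weak limit as $R\to\infty$.

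**Results.** *For every $T<T_c$ such limits exist. There are constants $D_*>0$ and $C$, depending only on the parameters of the model, such that in each limit the following holds.*

*(i) $B(r)$ is concave, $B(r)/r$ decreases to a limit $D$, and for all $r\ge1$*

$$
D_*r\le Dr\le B(r)\le Cr. \tag{5}
$$

*(ii) For every $k\ne0$ the roughness density obeys*

$$
\max\{D_*,\,D-Ck^2\}\le\hat D(k)\le D. \tag{6}
$$

*(iii) With $\cosh E_q=4\cosh(\tau/2)-2-\cos q$,*

$$
D_*\ge\max_{0<q\le\pi}\frac{2\,(1-e^{\tau-E_q})}{q^2}. \tag{7}
$$

Thus $\zeta=1/2$, and $\hat D(k)\to D$ as $k\to0$. In the rest of the paper $c$ and $C$ denote positive constants that may change from line to line.

*Transfer operators.* The rows of $\nu$ form a reversible Markov chain. On the square-integrable functions of one row, let $P$ be its transition operator and $U_0$ the horizontal translation. Reflection positivity gives $0\le P\le1$.

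A vertical seam multiplies each row by $w=e^{-2\beta\varphi_0\varphi_1}$. The transfer operator of the wall is therefore $\mathcal T=e^\tau w^{1/2}Pw^{1/2}$, acting on the same space. In the presence of the seam, a translation must be followed by a flip of the spin that the seam has passed. Including the square root of the Radon-Nikodym factor of this flip gives a unitary $U$ that commutes with $\mathcal T$. For $\ell\ge1$,

$$
(v,P^\ell U_0^xv)=\nu(\bar v\,v^{x,\ell}),\qquad (v,\mathcal T^\ell U^xv)=e^{\tau\ell}\,\nu(\bar v\,\mu_{x,\ell}\,v^{x,\ell}). \tag{8}
$$

Here $v^{x,\ell}$ is $v$ translated by $(x,\ell)$. The seam $\mu_{x,\ell}$ runs from the bond $01$ of row $0$ to its translate, and these two end bonds count half.

The vectors $v=w^{1/2}O$, with $O$ bounded and local, are dense. They satisfy $(v,\mathcal T^nv)\le Ce^{\tau n}G(0,n+1)$. Iterating the Schwarz inequality gives $0\le\mathcal T\le1$, and hence $G(x,y)\le Ce^{-\tau\max(|x|,|y|)}$.

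The position $u$ is almost surely unique, and $U$ shifts it by one. If $\Pi$ projects on $u=0$, the component of $\mathcal T$ with momentum $q$ is

$$
\mathcal T_q=\sum_xe^{iqx}\,\Pi\,\mathcal TU^x\,\Pi. \tag{9}
$$

Each operator $\Pi\mathcal TU^x\Pi$ preserves positivity, so the sum converges weakly and is weakly continuous in $q$. Continuous bounds valid for almost every $q$ therefore hold for all $q$. In particular $0\le\mathcal T_q\le1$.

We call *ground sequence* a sequence of nonnegative unit vectors $h_n=\Pi h_n$ with $(h_n,\mathcal T_0h_n)\to1$. Through Eq. (8), it defines asymptotically a stationary law on any fixed number of rows. Our ensemble is of this kind, with $h_R\propto\mathcal T_0^R\,\Pi\sum_xU^xw^{1/2}$. This is because $e^{\tau n}\sum_xG(x,n)$ is log-convex and subexponential, so that its successive ratios tend to one.

The Supplementary material proves three properties.

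**(A) The wall is sharp.** For every $\epsilon>0$ and every ground sequence,

$$
\limsup_n\,{\rm Prob}\big(|u(1)-u(0)|+Y_\epsilon(0)>K\big)\le Ce^{-cK^{1/5}}. \tag{10}
$$

**(B) A cut wall relaxes to low bulk energy.** For large $\ell$ and every ground sequence,

$$
\liminf_n\sum_{|x|\le C\ell}(h_n,P^\ell U_0^xh_n)\ge c\,e^{-\ell}. \tag{11}
$$

**(C) Momentum costs energy.** If $(e^{-E},e^{ip})$ is in the joint spectrum of $(P,U_0)$, then

$$
\cosh E\ge2-\cos p. \tag{12}
$$

For the wall, $\|\mathcal T_q\|\le e^{\tau-E_q}$ when $q\neq0$.

*Upper bound on the roughness.* By (A), the limits $\langle\cdot\rangle$ exist, and $u(1)-u(0)$ and $Y_\epsilon$ have finite moments of all orders. The spectral theorem gives a probability measure $\sigma_q$ such that

$$
\mathcal C(q,r)\equiv\big\langle e^{iq[u(r)-u(0)]}\big\rangle=\lim_R\,(h_R,\mathcal T_q^rh_R)=\int_0^1\lambda^r\,d\sigma_q(\lambda). \tag{13}
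$$

Hence $B(r)=\lim_{q\to0}2[1-\mathcal C(q,r)]/q^2$ is concave, and $B(r)/r$ decreases to some $D\le B(1)\le C$. Equation (3) now applies.

For $r\ge n$ and small $q$, Jensen's inequality gives $\mathcal C(q,r)\ge[1-q^2B(n)/2]^{r/n}$. Taking the diffusive limit and then $n\to\infty$ yields $\hat D(k)\le D$.

For the opposite bound we use forward and backward martingales [19]. At finite $R$, let $j_y$ be $u(y+1)-u(y)$, set to zero when its modulus exceeds $K$. Let $d_y$ and $d'_y$ be the means of $j_y$ and $-j_{y-1}$ given row $y$. Then

$$
2\sum_{y=0}^{r-1}j_y=\sum_{y=0}^{r-1}(j_y-d_y)+\sum_{y=1}^{r}(j_{y-1}+d'_y)+d_0-d'_r+\sum_{y=1}^{r-1}(d_y-d_y').
$$

The pairs of rows $(y,y+1)$ and $(y,y-1)$ approach the same law in total variation, so the last sum vanishes as $R\to\infty$. The first two sums are martingales. Burkholder's inequality and (A) give, on letting $K\to\infty$, $\langle[u(r)-u(0)]^4\rangle\le Cr^2$. Therefore $\mathcal C\le1-q^2B(r)/2+Cq^4r^2$, and $\hat D(k)\ge D-Ck^2$.

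*Lower bound on the roughness.* We first show that a gap at one momentum is enough. Take a unit vector $v=|v|e^{i\theta}$, and use $|v|e^{in\theta}$ as a trial vector at momentum $nq$. The two expectation values are the integrals of $\cos\Theta$ and of $\cos n\Theta$, for the same phase $\Theta$. They are taken against the same positive measure, whose mass is $(|v|,\mathcal T_0|v|)\le1$. Since $1-\cos n\Theta\le n^2(1-\cos\Theta)$,

$$
1-\|\mathcal T_{nq}\|\le n^2\,(1-\|\mathcal T_q\|).
$$

Letting $q\to0$ with $nq\to q_0$ gives

$$
D_*\equiv\liminf_{q\to0}\frac{2(1-\|\mathcal T_q\|)}{q^2}\ \ge\ \frac2{q_0^2}\Big(1-\limsup_{q\to q_0}\|\mathcal T_q\|\Big). \tag{14}
$$

By Eq. (13), $\mathcal C(q,r)\le\|\mathcal T_q\|^r$. Hence $B(r)\ge D_*r$ and $\hat D(k)\ge D_*$. Result (iii) follows from Eq. (14) and (C).

It remains to prove that $D_*>0$ at every $T<T_c$. Suppose that the right side of Eq. (14) vanishes at $q_0=\pi$. Then there are $q_n\to\pi$ and unit vectors $v_n$ with $(v_n,\mathcal T_{q_n}^\ell v_n)\to1$ for every $\ell$. Their moduli $h_n=|v_n|$ form a ground sequence. Fix $x$ and $\ell\geq1$, and set

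$$
\Xi_n=h_nh_n^{x,\ell}-{\rm Re}\big(e^{iq_nx}\,\bar v_nv_n^{x,\ell}\big)\ge0.
$$

By Eq. (8), $\nu(\mu_{x,\ell}\Xi_n)\to0$.

We now remove the seam. Its weight is bounded below when the finitely many spins next to it are bounded by $K$. A larger spin in row $0$ or $\ell$ contributes little to $\nu(h_nh_n^{x,\ell})$, by (A) and the Schwarz inequality. A larger spin in an intermediate row contributes at most $\|P1_{|\varphi_0|>K}P\|$, which tends to zero as $K\to\infty$ [see below Eq. (S2)]. It follows that $\nu(\Xi_n)\to0$. Since $|\nu(\bar v_nv_n^{x,\ell})|\le\nu(h_nh_n^{x,\ell})$, the imaginary part vanishes too, and

$$
(-1)^x(v_n,P^\ell U_0^xv_n)-(h_n,P^\ell U_0^xh_n)\to0. \tag{15}
$$

Pass to a subsequence along which the spectral measures of $v_n$ and $h_n$ for $(P,U_0)$ converge. By Eq. (15), the two limits differ at finite energy only by the shift $p\to p+\pi$. Both obey Eq. (12), so both are supported on $\cosh E\ge2+|\cos p|\geq2$. Hence

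$$
\lim_n\,(h_n,P^\ell U_0^xh_n)\le(2-\sqrt3)^\ell\quad\text{for all }x.
$$

As $2-\sqrt3<e^{-1}$, this contradicts (B) for large $\ell$. Thus $D_*>0$, which completes the proof of (i) and (ii).

*Effective temperature.* The effective temperature of Ref. [4] is $\hat T=c_{\rm el}D$. The bound (7) is positive for $\tau<2\,{\rm arccosh}\,2\simeq2.63$, which is the strongly fluctuating regime. Choosing $q^2=\tau^3/2$ gives $E_q-\tau=\tau^2/4-\tau^3/16+O(\tau^4)$, and so

$$
D\ge\frac1\tau-\frac14+O(\tau),\qquad \frac{\hat T}T\ge\frac{c_{\rm el}}\sigma\Big[1-\frac\tau4+O(\tau^2)\Big]. \tag{16}
$$

The effective temperature must therefore exceed $T$ once the line tension has softened enough. It diverges if $\sigma\to0$ at $T_c$. The leading term in Eq. (16) matches the exact Ising value $D=1/\sinh\tau$ [6].

## IV. Conclusions

Overhangs and bubbles do not change the universality class of a clean Ginzburg-Landau wall at any temperature below the transition. On the diffusive scale the roughness density lies between two Gaussians, and its slope at small $k$ is the true roughness amplitude. The form factor on this scale is $4m^2$, so the profile of the wall need not be known. The enhanced prefactor observed in Ref. [4] is unavoidable when the line tension is small.

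These results concern equilibrium in a clean system of infinite width. We have not shown that the limiting state is unique, that its fluctuations are exactly Gaussian, or that $D$ equals $T$ divided by the thermodynamic stiffness. Roughening in time and quenched disorder lie outside the present argument.

# Supplementary material

## Cluster representation

Given the spins, open each satisfied bond independently with probability $1-e^{-2\beta|\varphi_i\varphi_j|}$, and close all other bonds. A *dual path* is a path of plaquettes that crosses only closed bonds. Let $\Psi$ be the joint law of the bonds and the amplitudes $|\varphi|$ under $\nu$. We use three facts from Refs. [11,12].

**(F1)** Given the configuration outside a finite set $Q$, the law inside depends only on the boundary amplitudes and on the connections made outside. It satisfies the FKG inequality and increases with this boundary condition. In particular it dominates the free measure $\Psi^0_Q$.

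**(F2)** $\Psi_Q^0\to\Psi$ as $Q\uparrow\mathbb Z^2$, and $m=\Psi(|\varphi_0|;0\leftrightarrow\infty)$.

**(F3)** For $T<T_c$, a large box has a unique macroscopic cluster with probability tending to one, uniformly in the boundary condition.

The usual comparison with dense Bernoulli percolation turns (F3) into two exponential bounds, which we also call (F3). Under any boundary condition, a dual cluster starting at distance $s$ from the boundary travels a distance $s/2$ with probability at most $Ce^{-cs}$. Under $\Psi$, it contains more than $s$ plaquettes with probability at most $Ce^{-cs}$.

Under $M_{ab}$, bonds and amplitudes follow $\Psi$ restricted to the event that a dual path joins $a$ to $b$. Finite clusters can be flipped at will. In particular $\tau>0$. We select a self-avoiding dual path $\Gamma$ from $a$ to $b$, as a function of the bonds.

Let $m_\lambda$ be the magnetisation in a uniform field $\lambda$, so that $m_\lambda\downarrow m$ as $\lambda\downarrow0$. Ginibre's inequality [20] bounds the mean of any monomial in the presence of the seam by its mean under $\nu$. Griffiths' inequality bounds the magnetisation in any smaller field by $m_\lambda$. For $|\lambda_i|\le\lambda$ we obtain

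$$
M_{ab}\big(e^{\sum\lambda_i\phi_i}\big)\le G(b-a)\,e^{m_\lambda\sum|\lambda_i|}. \tag{S1}
$$

Let $\Phi\ge0$ be a bounded function of a slab of height $\ell$, and let $\mathcal T_\Phi^\ell$ be obtained by inserting $\Phi$ in Eq. (8). The iterated Schwarz inequality, applied to the product of this operator with its adjoint, gives the chessboard estimate [13]

$$
\|\mathcal T^\ell_\Phi\|\le\limsup_{N\to\infty}\big[e^{\tau\ell N}M_{ab}(\Phi_1\cdots\Phi_N)\big]^{1/N}. \tag{S2}
$$

The $\Phi_j$ are successive mirror images of $\Phi$, with $N$ even. The plaquettes $a$ and $b$ lie on a vertical line at the two ends of the stack. If $\Phi$ is invariant under horizontal translations, this norm bounds its mean in any ground sequence.

The same estimate holds for $P^\ell_\Phi$, with $\nu$ in place of $e^{\tau\ell N}M_{ab}$. Together with Eq. (S1) for $\nu$, it gives $\|P1_{|\varphi_0|>K}P\|\le Ce^{-cK}$.

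## Bulk and overhang contributions: proof of (A)

*Segments.* Fix $0<\epsilon<m/8$. An *$n$-segment* $J$ is a run of between $n^2$ and $(n+1)^2$ sites in one row. Its *box* is the set of sites within distance $n/2$ of it, and $\bar\phi_J$ is the mean of $\phi$ over $J$. We call $J$ *enclosed* if an open circuit in its box surrounds it, and the sites of $J$ joined to this circuit carry $\sum|\varphi|\ge(m-\epsilon)|J|$.

For large $n$, under $\Psi$ and given anything outside its box, $J$ fails to be enclosed with probability at most $e^{-cn}$. The argument follows Ref. [21]. By (F3), up to a probability $Cn^3e^{-cn}$, no dual path of diameter $n/20$ comes within $n/4$ of $J$. The circuit then exists, and it is joined to every site of $J$ that is connected to distance $n/20$.

Let $X_i=\min(|\varphi_i|,K)$ if site $i$ is so connected, and $X_i=0$ otherwise. By (F2) and (F3), its mean under the free measure on a square of radius $n/4$ exceeds $m-\epsilon/2$ for large $K$ and $n$. For sites spaced by $n$ these squares are disjoint, so by (F1) the $X_i$ dominate independent variables. Hoeffding's inequality in each of the $n$ residue classes gives the claim.

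An enclosed segment is *good* if $\pm\bar\phi_J\ge m-3\epsilon$, where $\pm$ is the sign of its sites joined to the circuit. If an enclosed segment is not good, flipping all the other clusters that meet it produces $|\bar\phi_J|>m+\epsilon$.

*Irregular rows.* Let $a$ and $b$ lie on a vertical line, $L$ rows apart. By (F3), the configurations with $|\Gamma|>C_0L$ have weight at most $e^{-(\tau+2)L}$ for a suitable $C_0$, and we discard them.

Let $p(y)$ be an abscissa at which $\Gamma$ crosses row $y$. Considering only sites and $n$-segments of this row within $n^5$ of $p(y)$, we call the row *$n$-irregular* if one of the following occurs.

- (a) The part of $\Gamma$ within $n$ rows of $y$ has horizontal extent greater than $n^2$.
- (b) Some site has $|\phi|>n$, or some segment has $|\bar\phi_J|>m+\epsilon$.
- (c) Some segment whose box avoids $\Gamma$ is not good.

Let $I$ count the rows that are $n$-irregular for some $n\ge n_0$, and call the other rows regular. We claim that there is $0<\theta<1$ such that, for all large $n_0$,

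$$
M_{ab}(e^{\theta I})\le\exp\big[-\tau L+CLe^{-cn_0}+o(L)\big]. \tag{S3}
$$

Each kind of defect can be treated separately, at the price of a constant factor in $\theta$. Vitali's covering lemma selects $N$ irregular rows $y_i$, with scales $n_i\ge n_0$, such that the slabs $|y-y_i|\le2n_i$ are disjoint and $I\le15\sum n_i$. We show that once the positions of the defects are specified, the weight is at most

$$
C^{N+1}\,e^{-\tau L-c\sum n_i}. \tag{S4}
$$

For (b) this is Eq. (S1) with $\lambda$ small. For enclosed segments that are not good, it follows from the same bound after the flips described above. For segments that are not enclosed, condition on the outside of their boxes. The outside already contains a dual path from $a$ to $b$, and each box contributes $e^{-cn_i}$.

For (a) we have $n_i^2\le C_0L$. Ignoring $O(\sqrt L)$ rows near the ends, all selected slabs therefore lie between $a$ and $b$. The path $\Gamma$ crosses each selected slab, and each slab between them, from bottom to top. Specify the endpoints of these crossings. By the Markov property, the weight is at most the product of the corresponding norms $\|P_\Phi^\ell\|$, which we bound with Eq. (S2).

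The mirror images of a crossing join into one dual path once one bond is closed on each mirror. By FKG this costs a constant per bond. A slab of height $\ell$ with a specified crossing thus has norm at most $Ce^{-\tau\ell}$. In a selected slab we gain more, in one of two ways.

- If the crossing has extent at least $n_i^2/2$, the joined path has that many plaquettes per slab. By (F3) the norm is at most $Ce^{-cn_i^2}$, which is below $e^{-4\tau n_i-cn_i}$ for large $n_0$.
- Otherwise $\Gamma$ visits a point within $n_i$ rows of $y_i$ and more than $n_i^2/4$ away from the crossing. We specify this point too. A dual arm of length $n_i/2$ starts there, in a square avoided by the crossing. By (F3), each mirror image of the arm costs a further factor $Ce^{-cn_i}$.

This proves Eq. (S4).

The specified positions consist of at most $CN$ points of $\Gamma$, together with offsets whose number is polynomial in each $n_i$. Since $|\Gamma|\le C_0L$, listing the points in their order along $\Gamma$ leaves at most $(CL/N)^{CN}$ choices. For small $\theta$, the sum over scales and offsets is at most $e^{-cn_0N}$. Finally,

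$$
\sum_N(CL/N)^{CN}e^{-cn_0N}\le\exp\big[CLe^{-c'n_0}+o(L)\big],
$$

which proves Eq. (S3).

*Regular rows.* In a regular row, for every $n\ge n_0$, all $n$-segments at distances between $2n^2$ and $n^5$ from $p$ are good. On one side of $p$, any two such segments can be linked by adding or removing one site at a time. Each step changes $\bar\phi_J$ by $O(1/n)$, so they all have the same sign. By ergodicity at infinity, this sign is $+$ on the left and $-$ on the right.

For $n^4\le|x-p|<(n+1)^4$, tile the interval between $p$ and $x$ with $n$-segments. The leftover sites contribute $O(n^3)$. For all $x$ we obtain

$$
\big|S_y(x)-S_y(p)+m|x-p|\big|\le4\epsilon|x-p|+Cn_0^5.
$$

Hence $|u-p|$ and $Y_{4\epsilon}$ are at most $Cn_0^5$. By (a), the same bound holds for $|u(y+1)-u(y)|$ when both rows are regular.

Let $\mathcal A$ be the event in Eq. (10), with $4\epsilon$ in place of $\epsilon$. It forces one of its two rows to be irregular, with $n_0=cK^{1/5}$. Apply Eqs. (S2) and (S3) to $\Phi=\exp(\theta1_{\mathcal A}/2)$. In the limit,

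$$
1+(e^{\theta/2}-1)\,{\rm Prob}(\mathcal A)\le\exp(Ce^{-cn_0}),
$$

which is (A).

## Cutting the wall: proof of (B)

Take $n_0=\lceil\ln^2\ell\rceil$, $K=Cn_0^5$ and $d=\ell^{3/4}$. In the slab $0\le y\le\ell$, with $u(0)=0$, define the rectangles

$$
Q=\{|x|\le C_1\ell+d,\ d\le y\le\ell-d\},\qquad Q'=\{|x|\le C_1\ell,\ 2d\le y\le\ell-2d\},
$$

with $C_1=5C_0$. Let $\mathcal R$ be the event that the following three conditions hold.

- (R1) A dual path crosses the slab within $|x|\le C_1\ell$. Its ends are within $K$ of $u(0)$ and $u(\ell)$.
- (R2) $|\phi|\le K$ within $2K$ of $u(0)$ in rows $0$ and $1$, and within $2K$ of $u(\ell)$ in rows $\ell-1$ and $\ell$.
- (R3) Every site of row $0$ or $\ell$ that is farther than $K$ from $u$, and is joined to $Q$ inside the slab, has the sign of its side of the wall.

*The event $\mathcal R$ has positive probability.* Both $\mathcal R$ and its mirror image hold if these four rows are regular and $\Gamma$ crosses the slab in at most $3C_0\ell$ steps. Only (R3) needs comment. A site at distance $s>K$ from $u$ lies in a good $n$-segment with $n=\max(n_0,\lceil s^{1/4}\rceil)$. Its circuit leaves $Q$ outside, because either $n\ll d$ or $s>\ell^2$. A site joined to $Q$ is therefore joined to the circuit and shares its sign.

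In a stack of $N$ slabs, at most half can have longer crossings. If $\mathcal R$ fails in all of them, then $I\ge N/4$. By Eqs. (S2) and (S3), in any ground sequence the probability of failure is asymptotically at most

$$
\exp(-\theta/4+C\ell e^{-cn_0})\le e^{-\theta/5}.
$$

*The seam weight on $\mathcal R$.* By Eq. (8), and since $\mathcal R$ forces $|u(\ell)|\le C\ell$, property (B) follows if we show that

$$
\nu(\mu_{x,\ell}\,1_{\mathcal R}\mid\text{rows }0,\ell)\le e^{-\tau\ell+o(\ell)},\qquad x=u(\ell), \tag{S5}
$$

uniformly in the two rows.

Close the vertical bonds attached to the boundary sites within $2K$ of $u$. Given the spins, $\mathcal R$ is decreasing in the bonds, so by (R2) this costs at most $e^{CK^3}=e^{o(\ell)}$. The half weights of the two end bonds are also at most $e^{o(\ell)}$.

A dual path now joins the two ends of the seam. Flipping the interior spins between this path and the seam removes the seam. It changes neither the weight, nor the bonds, nor the boundary rows.

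In the resulting configuration, by (R3), no boundary spin with $\varphi<0$ is joined to $Q$. This is a property of the outside of $Q$. Given the outside, the law inside $Q$ is therefore an ordinary cluster measure, and it dominates $\Psi_Q^0$. By (R1), the inside realises the decreasing event $\mathcal E$ that a dual path crosses $Q'$ vertically. The left side of Eq. (S5) is thus at most $e^{o(\ell)}\Psi_Q^0(\mathcal E)$. Since $\Psi(\mathcal E)\le C\ell^2e^{-\tau(\ell-4d)}$, it remains to prove that

$$
\Psi_Q^0(\mathcal E)\le e^{o(\ell)}\,\Psi(\mathcal E). \tag{S6}
$$

*Removing the free boundary.* We adapt the decoupling idea of Cerf and Pisztora [21]. Draw a rectangle $Q''$ halfway between $Q'$ and $Q$. Let $\Lambda(\xi)$ be the logarithm of the probability of $\mathcal E$ given the boundary condition $\xi$ on $Q''$. It is decreasing in $\xi$. Jensen's inequality and (F1) give

$$
\ln\Psi(\mathcal E)\ge\Psi(\Lambda),\qquad \ln\Psi^0_Q(\mathcal E)\le\Psi_Q^0(\Lambda\mid\mathcal E)\le\Psi^0_{Q\setminus Q'}(\Lambda).
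$$

Couple $\Psi^0_{Q\setminus Q'}$ below $\Psi$, and call $\xi'\le\xi$ the two boundary conditions on $Q''$. We show that $\Lambda(\xi')-\Lambda(\xi)$ has mean $o(\ell)$.

First raise the amplitudes. By (F1), the derivative of $\Lambda$ with respect to a boundary amplitude is bounded by $2\beta$ times the mean amplitude of its inner neighbour under $\xi$. By (F2), the mean square difference between the two boundary amplitudes tends to zero uniformly. By the Schwarz inequality, the amplitudes contribute $o(\ell)$.

Next merge the classes of connected boundary sites. Each merger changes $\Lambda$ by at most $\ln2$. Consider a collar of fixed width $K'$ around $Q''$. The number of mergers is at most the number of differing bonds in the collar, plus the number of clusters of the lower configuration that cross it. The first number has mean $o(\ell)$ by (F2). Crossing clusters are separated by dual crossings, so by (F3) the second has mean at most $1+C\ell e^{-cK'}$. As $K'$ is arbitrary, Eq. (S6) follows.

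## Energy and momentum: proof of (C)

*Analytic continuation.* Let $\kappa\ge0$, let $\mathbb D$ be the unit disc, and let $\mathcal D=\mathbb C\setminus\pm[e^\kappa,\infty)$. We use the cross theorem [22] in the following form. A function holomorphic on $(\mathcal D\times\mathbb D)\cup(\mathbb D\times\mathcal D)$ extends to $\{\eta(z)+\eta(z')<1\}$. Here $\eta$ vanishes on the disc and equals the harmonic measure of the two slits outside it.

In the variable $Z=(z+1/z)/2$, inversion in the circle $|Z|^2=\cosh\kappa$ exchanges $[-1,1]$ with the slits. Hence $\eta=1/2$ on that circle and $\eta<1/2$ inside it. The function therefore extends to $\Omega\times\Omega$, where

$$
\Omega=\mathbb D\cup\{|z|\ge1:\ |z+1/z|^2<4\cosh\kappa\}. \tag{S7}
$$

As a first application, consider $\sum_{x,y\ge1}G(x,y)z^{2y}z'^{2x}$. We have $G(x,y)=e^{-\tau(y-1)}(w^{1/2},\mathcal T^{y-1}U^xw^{1/2})$, and $G$ is symmetric in $x$ and $y$. The series thus satisfies the hypothesis with $\kappa=\tau/2$. Its coefficients are positive, so Pringsheim's theorem along $z=z'$ gives

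$$
G(x,y)\le C_te^{-t(|x|+|y|)}\quad\text{for all }t<\tau_d,\qquad \cosh\tau_d=2\cosh(\tau/2)-1. \tag{S8}
$$

*Diagonal mirrors.* Let $O$ be a bounded local function of a row, and let $n$ be much larger than its range. For $y\ge0$, write

$$
g(x,y)=(O,P^{y+2n}U_0^xO)=\int\lambda^ye^{ipx}\,d\sigma(\lambda,p),\qquad\sigma\ge0.
$$

This is the correlation of two local observables. One lies below both diagonals through the origin, and the other lies above both diagonals through $(x,y)$.

Reflection positivity in the line $x+y=0$ gives a Hilbert space in which translation by $(1,-1)$ is a unitary $V_0$ and translation by $(0,1)$ is a contraction $V$. The adjoint of $V$ is translation by $(1,0)$, that is $V_0V$. These operators commute and are normal. The spectral theorem, applied to this mirror and to the other diagonal, gives

$$
g(x,y)=\int\varrho^{\,y\pm x}e^{il(y\mp x)}\,d\sigma_\pm(\varrho,l)\quad\text{for }y\pm x\ge0. \tag{S9}
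$$

The $\sigma_\pm$ are complex measures supported on $0\le\varrho\le e^{-\kappa}$, with $\kappa=0$.

For the wall, take instead $g=e^{-\tau y}(v,\mathcal T^{y+2n}U^xv)$ with $v=w^{1/2}O$. Let the seam run vertically for $n$ steps from each end, and include these pieces in the two observables. The middle part can be deformed freely, so it can be routed through a fixed plaquette of the mirror. The same construction applies. By Eq. (S8) and the iterated Schwarz inequality, Eq. (S9) now holds with $\kappa=\tau_d$.

*Support of $\sigma$.* Let $\vartheta\ge0$ be smooth and supported in a small interval away from $p=0$. For small $t$,

$$
\int\frac{\vartheta(p)\,d\sigma}{1-\lambda t^2}=\sum_{y\ge0}\sum_xg(x,y)\,t^{2y}\int\frac{dq}{2\pi}\,\vartheta(q)e^{-iqx}. \tag{S10}
$$

The terms with $|x|\le y$ give the average over $q$ of $H(te^{-iq/2},te^{iq/2})$, where

$$
H(z,z')=\sum_{|x|\le y}g(x,y)\,z^{y+x}z'^{\,y-x}.
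$$

Summing the geometric series in Eq. (S9) shows that $H$ satisfies the hypothesis of the cross theorem. For $t=e^{E/2}$ we have $|z+1/z|^2=2(\cosh E+\cos q)$. By Eq. (S7), these terms are analytic along the positive $t$ axis as long as $\cosh E<2\cosh\kappa-\cos q$ on the support of $\vartheta$.

For the terms with $x=y+j$ and $j\ge1$, the sum over $y$ gives

$$
\int\frac{\varrho^{\,j}e^{-ij(q+l)}}{1-t^2\varrho^2e^{-iq}}\,d\sigma_+.
$$

The denominator does not vanish for $q\ne0$ and $t$ near the real axis. After integration against $\vartheta$, the sum over $j$ converges and is analytic there. The terms with $x<-y$ are treated in the same way.

The left side of Eq. (S10) is a power series with nonnegative coefficients. By Pringsheim's theorem it converges throughout the interval just found. So, away from $p=0$, the measure $\sigma$ is supported on points $\lambda=e^{-E}$ with

$$
\cosh E\ge2\cosh\kappa-\cos p.
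$$

The vectors considered are dense. For $\kappa=0$ this is Eq. (12), which is trivial at $p=0$. For $\kappa=\tau_d$ it gives $\|\mathcal T_q\|\le e^{\tau-E_q}$. This proves (C).
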